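\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Riem}{\operatorname{Riem}}
\newcommand{\inddiff}{\operatorname{inddiff}}
\newcommand{\MT}{\mathrm{MTSpin}}

\begin{document}

\title[Spaces of metrics with a lower Yamabe bound]{Homotopy equivalence of spaces of metrics with a lower bound on the Yamabe constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the homotopy type of the space of metrics with Yamabe constant larger than $\lambda$ on a closed $n$-manifold is invariant under surgeries of dimension $2\leq k\leq n-3$. Here $\lambda$ is any real number below a positive constant depending only on $n$. This extends the theorem of Chernysh and Walsh, which is the case $\lambda=0$, and is a parametrized form of the surgery theorems for the Yamabe invariant. As applications, we show that the index difference is nontrivial in all possible degrees above one fixed positive Yamabe level, and we construct essential families of metrics of positive scalar curvature on spheres that can be contracted at every negative level.
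\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold of dimension $n\geq 3$, and put $a=\frac{4(n-1)}{n-2}$ and $p=\frac{2n}{n-2}$. The Yamabe constant of $g$ is the conformal invariant
\[
Y(M,g)=\inf_{0\neq u\in C_c^\infty(M)}\frac{Q_g(u)}{\|u\|_p^2},\qquad Q_g(u)=\int_M \big(a|du|^2+\scal_g u^2\big)\,\mathrm{dvol}_g .
\]
For closed $M$ and $\lambda\in\RR$ we consider the space
\[
\Y^\lambda(M)=\{g\ |\ Y(M,g)>\lambda\}
\]
with the $C^\infty$-topology. It is nonempty exactly when $\lambda$ is smaller than the Yamabe invariant $\sigma(M)=\sup_g Y(M,g)$.\medskip

The level $\lambda=0$ belongs to the theory of positive scalar curvature (psc): the inclusion of the space $\mathcal{R}^{\mathrm{psc}}(M)$ of psc metrics into $\Y^0(M)$ is a homotopy equivalence. We refer to \cite{AB02} and, for recent extensions, to \cite{AFH,FK}.\medskip

Much of what is known about the nonemptiness of these spaces comes from surgery. Let $\widetilde M$ arise from $M$ by a surgery of codimension at least three. Gromov and Lawson \cite{GL} proved that $\sigma(M)>0$ implies $\sigma(\widetilde M)>0$. After work of Kobayashi \cite{Ko} on connected sums and of Petean and Yun \cite{PY} on nonpositive levels, Ammann, Dahl and Humbert \cite{ADH} found a constant $\Lambda_n>0$ with
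\[
\sigma(\widetilde M)\geq\min\{\sigma(M),\Lambda_n\}.
\]
At level zero, surgery controls the whole homotopy type.

\begin{theorem*}[\cite{Ch,Wa}, see also \cite{EF}]
Surgeries of dimension $2\leq k\leq n-3$ on a closed $n$-manifold do not change the homotopy type of $\mathcal{R}^{\mathrm{psc}}$.
\end{theorem*}

There are versions of this theorem for other pointwise curvature conditions, see e.g.\ \cite{FKo}. They do not apply to the condition $Y>\lambda$ with $\lambda\neq 0$, which is a global Sobolev inequality. The aim of this article is to decide whether the surgery theorems for the Yamabe invariant also hold for homotopy types. They do:

\begin{theorem}\label{thm:main}
For every $n\geq 5$ there is a constant $\mu_n>0$ with the following property. Let $\widetilde M$ be obtained from the closed $n$-manifold $M$ by surgeries of dimensions $2\leq k\leq n-3$. Then there are homotopy equivalences
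\[
\Y^\lambda(M)\simeq\Y^\lambda(\widetilde M)\qquad\text{for all }\lambda<\mu_n ,
\]
which commute up to homotopy with the inclusions between different levels. This applies if $M$ and $\widetilde M$ are simply connected and either spin and spin cobordant, or both non-spin and oriented cobordant.
\end{theorem}

On a spin manifold, Hitchin's index difference \cite{Hi} gives maps
\[
\inddiff\colon\pi_j(\Y^0(M),g_0)\to KO_{n+j+1}.
\]
Botvinnik, Ebert and Randal-Williams \cite{BERW} proved that for $n\geq 6$ these are nontrivial whenever the target is nonzero. Their theorem gives no control of the Yamabe constant as $j\to\infty$. We show that one positive level suffices for all degrees.

\begin{theorem}\label{thm:pos}
For every $n\geq 6$ there is a constant $\lambda_n>0$ with the following property. Let $M$ be a closed connected spin $n$-manifold, $0\leq\lambda<\lambda_n$ and $g_0\in\Y^\lambda(M)$. Then
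\[
\inddiff\colon\pi_j(\Y^\lambda(M),g_0)\to KO_{n+j+1}
\]
is nontrivial for every $j\geq 0$ with $KO_{n+j+1}\neq 0$. For even $n$ one can take $\lambda_n=\mu_n$.
\end{theorem}

Petean \cite{Pe} showed that $\sigma(M)\geq 0$ for closed simply connected $M$ of dimension $n\geq 5$. So for these manifolds the index is no obstruction at negative levels. There is a similar phenomenon for the index difference.

\begin{theorem}\label{thm:neg}
For every $n\geq 10$ there is a constant $\lambda_n'>0$ with the following property. Let $j\geq 0$ be such that $KO_{n+j+1}\cong\mathbb Z$, or such that $KO_{n+j+1}\cong\mathbb Z/2$ and $n\geq 14$. Then there is a map $S^j\to\Y^{\lambda_n'}(S^n)$ that has nonzero index difference and is null-homotopic in $\Y^\lambda(S^n)$ for every $\lambda<0$.
\end{theorem}

For example, $S^{11}$ carries two psc metrics that are not isotopic through psc metrics, but are joined by a path with $Y>-\epsilon$ for every $\epsilon>0$.\medskip

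Some questions remain open. We do not determine the optimal constants, and we do not claim that $\mu_n=\Lambda_n$. Theorem~\ref{thm:neg} concerns particular classes only. We do not know whether $\Y^\lambda(M)$ is contractible for $\lambda<0$ when $M$ is simply connected and $n\geq 5$.\medskip

The proofs use the following earlier ideas. We compare both spaces with a space of metrics with a cylindrical end on the complement of the surgery sphere, as Gro{\ss}e and Pederzani \cite{GP} do for metrics with invertible Dirac operator. The warped necks and the hyperbolic model spaces are those of \cite{ADH}. Instead of the blow-up analysis for the Yamabe equation carried out there, we localize the quadratic form, which gives estimates that are uniform in families. Yamabe constants of cylindrical manifolds were studied in \cite{AB03}. The topological argument for Theorem~\ref{thm:pos} is that of \cite{BERW}, and Ricci-flat factors are used in Theorem~\ref{thm:neg} as in \cite{Pe}.

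\subsection*{Structure of the article}
Section~\ref{sec:prelim} contains the elementary facts on Yamabe constants that we need. In Section~\ref{sec:steps} we describe the proof for a single surgery. The two longer parts of that proof are postponed to Sections~\ref{sec:necks} and~\ref{sec:blow}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}, and Theorems~\ref{thm:pos} and~\ref{thm:neg} in Section~\ref{sec:appl}. The appendix treats the model spaces and Riemannian products.

\section{Preliminaries}\label{sec:prelim}

We write $\sigma_\ell$ for the round metric on $S^\ell$ and $\xi_\ell$ for the Euclidean metric on $\RR^\ell$. Every Riemannian $n$-manifold satisfies $Y\leq Y(S^n,\sigma_n)$. Passing to an open subset does not decrease $Y$. Removing a compact submanifold of codimension at least two does not change $Y$, because such a submanifold has capacity zero. By H\"older's inequality
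\begin{equation}\label{eq:holder}
\int(\scal_g)_-u^2\leq\|(\scal_g)_-\|_{n/2}\|u\|_p^2,\qquad\text{hence}\qquad Y\geq-\|(\scal_g)_-\|_{n/2}.
\end{equation}

\subsection{Cylindrical ends}
A \emph{manifold with ends} is a manifold $M=M_0\cup([0,\infty)\times Z)$, where $M_0$ is compact with possibly empty boundary $Z$, together with a fixed psc metric $g_Z$ on $Z$. We denote by $\Riem(M)$ the space of metrics that equal $dt^2+g_Z$ on $[0,\infty)\times Z$, and define $\Y^\lambda(M)\subset\Riem(M)$ as before.

\begin{lemma}\label{lem:cont}
The function $Y$ is continuous on $\Riem(M)$.
\end{lemma}

\begin{proof}
In the infimum only functions with $\|u\|_p=1$ and $Q_g(u)\leq Y(S^n,\sigma_n)+1$ matter. By \eqref{eq:holder} and the positivity of the scalar curvature on the ends, these are bounded in $H^1$, locally uniformly in $g$. On such functions the Yamabe quotient is equicontinuous in $g$.
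\end{proof}

Thus $\Y^\lambda(M)$ is open in an affine Fr\'echet space. It is metrizable and has the homotopy type of a CW complex \cite{Pa}. In particular, weak equivalences between such spaces are homotopy equivalences.

\subsection{Localization}
Let $(\chi_i)$ be a locally finite family of smooth functions with $\sum\chi_i^2=1$. Expanding the derivatives gives the IMS formula, cp.\ \cite{Si},
\begin{equation}\label{eq:ims}
Q(u)=\sum_iQ(\chi_iu)-a\int\sum_i|d\chi_i|^2u^2 .
\end{equation}

\begin{lemma}\label{lem:loc}
Let $\operatorname{supp}\chi_i$ lie in an open set $U_i$ with $Y(U_i)\geq\mu$. Assume that at most one of the numbers $Y(U_i)$ is negative. Then
\[
Q(u)\geq\mu\|u\|_p^2-a\int\sum_i|d\chi_i|^2u^2 .
\]
\end{lemma}

\begin{proof}
We have $Q(\chi_iu)\geq Y(U_i)\|\chi_iu\|_p^2$. For $\mu\geq 0$ we use
\[
\|u\|_p^2=\Big\|\sum_i\chi_i^2u^2\Big\|_{p/2}\leq\sum_i\|\chi_iu\|_p^2 .
\]
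For $\mu<0$ we drop the nonnegative terms and use $\|\chi_iu\|_p\leq\|u\|_p$ for the remaining one.
\end{proof}

\subsection{Nearby metrics}\label{sec:near}
Assume that $Q_g(u)\geq\gamma\|u\|_2^2$ for some $\gamma>0$ and that $|\scal_g|\leq C$. Then $Q_g$ is comparable to the squared $H^1$-norm, with constants depending only on $n$, $\gamma$ and $C$. Consequently, if $g'$ is $(1+\epsilon)$-bi-Lipschitz to $g$ and $|\scal_{g'}-\scal_g|\leq\epsilon$, then the forms $Q$, the $L^2$- and $L^p$-norms and the Yamabe constants of the two metrics agree up to factors $1+O(\epsilon)$.

\subsection{The model spaces}
Let $0\leq k\leq n-3$ and $m=n-k-1\geq 2$. Let $\mathbb H_c^{k+1}$ be $\RR\times\RR^k$ with the metric $dt^2+e^{2ct}\xi_k$. We define $\mu_{n,k}$ as the infimum of the Yamabe constants of the spaces
\begin{equation}\label{eq:models}
\begin{gathered}
\mathbb H_c^{k+1}\times S^m,\qquad |c|\leq 1,\\
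(\RR\times S^k\times S^m,\ dt^2+e^{2\beta}\sigma_k+\sigma_m),\qquad\beta\geq 0 .
\end{gathered}
\end{equation}
This number is positive by Lemma~\ref{lem:models}. We set $\mu_n=\min_{0\leq k\leq n-3}\mu_{n,k}$.

\section{Steps to prove Theorem~\ref{thm:main}}\label{sec:steps}

The main work lies in the case of one surgery.

\begin{proposition}\label{prop:one}
Let $\widetilde M$ arise from the closed $n$-manifold $M$ by a surgery of dimension $2\leq k\leq n-3$. For $\lambda<\min\{\mu_{n,k},\mu_{n,n-k-1}\}$ the spaces $\Y^\lambda(M)$ and $\Y^\lambda(\widetilde M)$ are homotopy equivalent.
\end{proposition}

\subsection{It suffices to compare \texorpdfstring{$\Y^\lambda(M)$ with $\Y^\lambda(M\setminus S)$}{M with the complement of S}}\label{sec:red}
Until the end of Section~\ref{sec:blow}, $M$ is a manifold with ends, $0\leq k\leq n-3$ and $m=n-k-1$. We fix $\lambda<\mu_{n,k}$ and a number $\mu$ with
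\[
\max\{\lambda,0\}<\mu<\mu_{n,k}.
\]
Let $S^k\times\RR^{m+1}$ be embedded in the interior of $M_0$, and let $S=S^k\times\{0\}$. Let $r$ be the radial coordinate of $\RR^{m+1}$ and $t=-\ln r$. We regard $M\setminus S$ as a manifold with the additional end
\[
\{t\geq 0\}=[0,\infty)\times S^k\times S^m,\qquad dt^2+\sigma_k+\sigma_m .
\]
For $T\geq0$ the sets $\{t\leq T\}$ and $\{t<T\}$ are understood to contain the complement of this end. We will prove:

\begin{proposition}[Proved in Section~\ref{sec:blow}]\label{prop:close}
The closing map $C\colon\Y^\lambda(M\setminus S)\to\Y^\lambda(M)$ defined in Section~\ref{sec:closing} is a homotopy equivalence.
\end{proposition}

This implies Proposition~\ref{prop:one}. Indeed, $\widetilde M$ contains the dual sphere $\widetilde S\cong S^m$, and $M\setminus S=\widetilde M\setminus\widetilde S$ as manifolds with ends. For $k\geq 2$ we have $m\leq n-3$, so Proposition~\ref{prop:close} applies to both spheres:
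\[
\boxed{\ \Y^\lambda(M)\xleftarrow[\simeq]{\ C\ }\Y^\lambda(M\setminus S)=\Y^\lambda(\widetilde M\setminus\widetilde S)\xrightarrow[\simeq]{\ \widetilde C\ }\Y^\lambda(\widetilde M)\ }
\]
We call the homotopy class $\widetilde C\circ C^{-1}$ the \emph{surgery map}.

\subsection{Slow necks}
The metrics in our deformations have the following form near $S$.

\begin{definition}
Let $0<\delta\leq\frac12$. A smooth function $\varphi\geq 0$ on an interval is \emph{$\delta$-slow} if
\[
|\varphi''|\leq\delta\qquad\text{and}\qquad(\varphi')^2\leq\min\{\delta\varphi,\,1+\delta\}.
\]
Let $\mathcal H$ be a compact set of metrics on $S^k$ containing $\sigma_k$. A metric $G$ on $(T,\infty)\times S^k\times S^m$ is a \emph{$\delta$-neck} for $\mathcal H$ if $\|G-G^0\|_{C^2(G^0)}\leq\delta$ for some metric
\[
G^0=dt^2+e^{2\varphi(t)}h_t+\sigma_m
\]
with the following properties:
\begin{enumerate}[(I)]
\item $\varphi$ is $\delta$-slow,
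\item $h_t\in\mathcal H$ and $\|\partial_th_t\|_{C^2(\sigma_k)}+\|\partial_t^2h_t\|_{C^2(\sigma_k)}\leq\delta$,
\item $h_t=\sigma_k$ whenever $\varphi(t)<1/\delta$.
\end{enumerate}
\end{definition}

The $\delta$-slow functions form a convex set. A function $\phi\geq0$ on $\RR$ with $|\phi''|\leq K$ satisfies $(\phi')^2\leq 2K\phi$ by Taylor's formula. If also $|\phi'|\leq 1$, it follows that
\begin{equation}\label{eq:scale}
t\mapsto L\phi(t/L)\quad\text{is $\delta$-slow for all large }L.
\end{equation}

\begin{lemma}[Proved in Section~\ref{sec:necks}]\label{lem:neck}
For every $\mathcal H$ there is a $\delta(\mathcal H)>0$ such that on every $\delta(\mathcal H)$-neck all compactly supported $u$ satisfy
\[
Q(u)\geq\tfrac12\|u\|_2^2\qquad\text{and}\qquad Q(u)\geq\mu\|u\|_p^2 .
\]
\end{lemma}

As a consequence, a metric can be changed freely among necks, provided that this happens far enough out.

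\begin{proposition}[Proved in Section~\ref{sec:necks}]\label{prop:glue}
Let $(G_x)$ be a family of metrics on $M\setminus S$ that is compact in $C^\infty_{\mathrm{loc}}$, has the prescribed form on the ends of $M$, and satisfies $\inf_xY(M\setminus S,G_x)>\lambda$. For all $\mathcal H$ and $T\geq 0$ there is a $T'>T$ such that $Y(M\setminus S,G)>\lambda$ for every metric $G$ that
\begin{enumerate}[(i)]
\item agrees with some $G_x$ on $\{t\leq T'\}$, and
\item is a $\delta(\mathcal H)$-neck on $\{t>T\}$.
\end{enumerate}
The same holds for finitely many disjoint spheres at once, if $\lambda<\mu_{n,k}$ for each of their dimensions $k$.
\end{proposition}

\subsection{Closing the end}\label{sec:closing}
For $T\geq 0$ let $\Z_T$ be defined like $\Z_0=\Y^\lambda(M\setminus S)$, except that the cylindrical form is only required on $\{t\geq T\}$. The inclusion $\Z_0\to\Z_T$ is a homotopy equivalence. To see this, pull back by an isotopy that at time $s\in[0,1]$ is the translation by $sT$ on $\{t\geq 0\}$. This preserves both spaces and finally maps $\Z_T$ into $\Z_0$.

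Let $G\in\Z_T$, and let $\varphi$ be a smooth function that vanishes for $t\leq T$. We denote by $G[\varphi]$ the metric that equals $G$ on $\{t\leq T\}$ and $dt^2+e^{2\varphi}\sigma_k+\sigma_m$ on $\{t\geq T\}$. We fix a positive smooth function $\rho(t)$ with $\rho=1$ for $t\leq 0$ and $\rho=e^{-t}$ for $t\geq 1$. If $\varphi(t)=t+b$ for large $t$, then near $S$
\begin{equation}\label{eq:smooth}
\rho^2G[\varphi]=e^{2b}\sigma_k+dr^2+r^2\sigma_m=e^{2b}\sigma_k+\xi_{m+1}.
\end{equation}
So $\rho^2G[\varphi]$ extends to a smooth metric on $M$ with the same Yamabe constant as $G[\varphi]$.

Choose a smooth $\varphi_1\colon\RR\to[0,\infty)$ with $0\leq\varphi_1'\leq 1$, $\varphi_1=0$ on $(-\infty,1]$ and $\varphi_1'=1$ on $[2,\infty)$. For $L\geq\max\{T,1\}$ we set
\[
\varphi_L(t)=L\varphi_1(t/L),\qquad C_L(G)=\rho^2G[\varphi_L]\in\Riem(M).
\]
By \eqref{eq:scale}, Lemma~\ref{lem:cont} and Proposition~\ref{prop:glue}, every compact subset of $\Z_T$ is mapped into $\Y^\lambda(M)$ by $C_L$ for all sufficiently large $L$. Since $\Z_T$ is metrizable and a convergent sequence together with its limit is compact, each point even has a neighbourhood with this property. A partition of unity now gives a continuous function $L(G)$ such that $C_L(G)\in\Y^\lambda(M)$ for all $L\geq L(G)$. The \emph{closing map} is
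\[
C\colon\Z_T\to\Y^\lambda(M),\qquad C(G)=C_{L(G)}(G).
\]
Interpolating linearly between two such functions shows that the homotopy class of $C$ is independent of $L(G)$. For the same reason it is compatible with changing $T$ and with lowering $\lambda$.

\begin{table}[ht]
\caption{Table of notations}
\begin{tabular}{|c|l|}
\hline
Notation & Meaning\\
\hline\hline
$\Y^\lambda(M)$ & metrics with $Y>\lambda$, cylindrical on the ends of $M$\\
$\Z_T$ & such metrics on $M\setminus S$, with the new cylinder starting at $t=T$\\
$G[\varphi]$ & $G$ with the $S^k$-factor of that cylinder warped by $e^{2\varphi}$\\
$C_L$, $C$ & closing maps\\
$\mu_{n,k}$ & infimum of the Yamabe constants of the spaces \eqref{eq:models}\\
\hline
\end{tabular}
\end{table}

\subsection{Naturality}
The following properties are needed for Theorem~\ref{thm:pos}.

\begin{lemma}\label{lem:nat}
Let $\lambda<\mu_n$. Up to homotopy,
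\begin{enumerate}[(i)]
\item surgery maps commute with diffeomorphisms that carry one surgery embedding to the other, and
\item the surgery maps of two disjoint embeddings commute with each other.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $C_L$ are defined in terms of the embedding alone, which gives (i).

For (ii) let $S_1$ and $S_2$ be the two spheres. Each of the two new ends of $M\setminus(S_1\cup S_2)$ can be closed in two ways. All these closing maps are homotopy equivalences, as Proposition~\ref{prop:close} allows additional ends. It therefore suffices to show that the order in which the two ends are closed does not matter.

By the last sentence of Proposition~\ref{prop:glue} and a partition of unity, there is a continuous function $L_0(G)$ such that closing with any parameters $L_1,L_2\geq L_0(G)$ gives $Y>\lambda$. In either order we may choose the first parameter at least $L_0(G)$, and then raise the second above $L_0(G)$ by a homotopy. The two resulting maps are homotopic by linear interpolation of $(L_1,L_2)$.
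\end{proof}

\section{Estimates on necks}\label{sec:necks}

\begin{proof}[Proof of Lemma~\ref{lem:neck}]
We prove for the metrics $G^0$ that $Q\geq(1-O(\delta))\|\cdot\|_2^2$ and $Y\geq\mu_{n,k}-o(1)$, uniformly as $\delta\to 0$. By Section~\ref{sec:near} the same then holds for $G$.\medskip

\emph{The $L^2$-estimate.} Let $H$ be the logarithmic $t$-derivative of the volume density of $G^0$. By (I) and (II) we have $H=k\varphi'+O(\delta)$, $\partial_tH=O(\delta)$ and
\begin{equation}\label{eq:scal}
\scal_{G^0}=e^{-2\varphi}\scal_{h_t}+m(m-1)-k(k+1)(\varphi')^2+O(\delta).
\end{equation}
In particular the scalar curvature is uniformly bounded. By (III) the first term on the right is at least $-O(\delta)$. Integrating by parts in $\int(\partial_tu+\frac12Hu)^2\geq 0$ gives
\[
\int(\partial_tu)^2\geq\int\big(\tfrac14H^2+\tfrac12\partial_tH\big)u^2 .
\]
Since $\frac{a k^2}{4}-k(k+1)=-\frac{k(m-1)}{n-2}\geq-(m-1)$, we obtain
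\begin{equation}\label{eq:gap}
\begin{split}
Q(u)&\geq\int\Big(m(m-1)-(m-1)(\varphi')^2-O(\delta)\Big)u^2\\
&\geq\big((m-1)^2-O(\delta)\big)\|u\|_2^2 .
\end{split}
\end{equation}
This proves the first estimate, because $m\geq 2$.\medskip

\emph{The $L^p$-estimate.} For $R>0$ choose functions $\chi_i(t)$ that are supported in open intervals of length $R$ and satisfy $\sum\chi_i^2=1$ and $\sum(\chi_i')^2=O(R^{-2})$. By \eqref{eq:gap} the error term in Lemma~\ref{lem:loc} is at most $O(R^{-2})Q(u)$. As $R$ is arbitrary, it suffices to prove the following claim for fixed $R$: if $\delta_\nu\to 0$ and $A_\nu=\{t_\nu<t<t_\nu+R\}$ is a part of a metric $G^0_\nu$ satisfying (I)--(III) for $\delta_\nu$, then
\[
\liminf_\nu Y(A_\nu)\geq\mu_{n,k}.
\]

After passing to a subsequence, $\varphi_\nu'(t_\nu)\to c\in[-1,1]$ and $\varphi_\nu(t_\nu)\to\beta\in[0,\infty]$. Let $\hat h_\nu=e^{2\varphi_\nu(t_\nu)}h_{t_\nu}$. On $A_\nu$ we compare $G^0_\nu$ with
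\begin{equation}\label{eq:frozen}
dt^2+e^{2c(t-t_\nu)}\hat h_\nu+\sigma_m .
\end{equation}
By (I), (II) and \eqref{eq:scal}, the bi-Lipschitz constant tends to $1$ and the difference of the scalar curvatures tends to $0$. By Section~\ref{sec:near} we may thus work with \eqref{eq:frozen}.

If $\beta<\infty$, then $c=0$ since $(\varphi_\nu')^2\leq\delta_\nu\varphi_\nu$, and $\hat h_\nu\to e^{2\beta}\sigma_k$ by (III). So $A_\nu$ converges to an open subset of one of the spaces \eqref{eq:models}, and the claim follows.

If $\beta=\infty$, then the curvature of $(S^k,\hat h_\nu)$ tends to zero and its injectivity radius tends to infinity. Fix $R'>0$. For large $\nu$ there are functions $\chi_i$ on $S^k$, supported in balls of radius $R'$, with $\sum\chi_i^2=1$ and $\sum|d\chi_i|^2_{\hat h_\nu}\leq C(k)/R'^2$. In normal coordinates, the parts of $A_\nu$ over these balls converge uniformly to an open subset of $\mathbb H_c^{k+1}\times S^m$. Lemma~\ref{lem:loc} and \eqref{eq:gap} give
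\[
\liminf_\nu Y(A_\nu)\geq\big(1+O(e^{2R}/R'^2)\big)^{-1}\mu_{n,k}.
\]
Letting $R'\to\infty$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:glue}]
Let $T'>T+2$ and let $G$ be as in the statement. Let $u\in C_c^\infty(M\setminus S)$ with $\|u\|_p=1$. Since $\mu>\lambda$, we may assume $Q(u)\leq\mu$.

We first bound $u$ on the neck. Fix functions $\zeta_0,\zeta_1$ of $t$ with $\zeta_0^2+\zeta_1^2=1$, $\operatorname{supp}\zeta_1\subset\{t>T\}$ and $\zeta_1=1$ on $\{t\geq T+1\}$. Lemma~\ref{lem:neck} and \eqref{eq:ims} give
\[
\frac12\int_{\{t\geq T+1\}}u^2\leq Q(\zeta_1u)=Q(u)-Q(\zeta_0u)+a\int\big(|d\zeta_0|^2+|d\zeta_1|^2\big)u^2 .
\]
By \eqref{eq:holder}, $-Q(\zeta_0u)$ is at most the $L^{n/2}$-norm of $(\scal_{G_x})_-$ on $\{t\leq T+1\}$. The last integral is at most a constant times $\operatorname{vol}_{G_x}(\{T\leq t\leq T+1\})^{2/n}$. Hence
\begin{equation}\label{eq:L2}
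\int_{\{t\geq T+1\}}u^2\leq K,
\end{equation}
where $K$ is independent of $u$, $G$ and $T'$.

Now choose $\chi_0,\chi_1$ with $\chi_0^2+\chi_1^2=1$, supported in $\{t<T'\}$ and $\{t>T+1\}$ respectively, and with derivatives $O((T'-T-1)^{-1})$. The Yamabe constant of the first set is at least $Y(M\setminus S,G_x)$. That of the second is at least $\mu>0$. Lemma~\ref{lem:loc} and \eqref{eq:L2} yield
\[
Q(u)\geq\min\Big\{\inf_xY(M\setminus S,G_x),\mu\Big\}-O\big(K(T'-T-1)^{-2}\big).
\]
The right-hand side is larger than $\lambda$ for large $T'$.

Both inequalities of Lemma~\ref{lem:neck} pass to disjoint unions. So the same proof works for several spheres.
\end{proof}

\section{Standardizing and blowing up---Proof of Proposition~\ref{prop:close}}\label{sec:blow}

Let $j\geq0$, and let $f\colon D^j\to\Y^\lambda(M)$ and $f_0\colon\partial D^j\to\Z_0$ be continuous with $f|_{\partial D^j}=C\circ f_0$. We have to show that $f$ lifts along $C$ up to homotopy relative to the boundary.

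Put $\delta_0=\delta(\{\sigma_k\})$. By Proposition~\ref{prop:glue} there is a $T_0$ such that
\begin{equation}\label{eq:Phi}
Y(M\setminus S,f_0(x)[\varphi])>\lambda\qquad\text{for all }x\in\partial D^j,\ \varphi\in\Phi,
\end{equation}
where $\Phi$ is the convex set of $\delta_0$-slow functions that vanish for $t\leq T_0$. After raising the parameter of the closing map by a homotopy, we may assume $f|_{\partial D^j}=C_L\circ f_0$, with a constant $L$ so large that $\varphi_\ell\in\Phi$ for all $\ell\geq L$. We will prove the following.\medskip

\noindent\textbf{Claim.} \emph{There are $T>0$ and an extension $F'\colon D^j\to\Z_{10T}$ of $f_0$ such that, for all large $L'$, the maps $f$ and $C_{L'}\circ F'$ are homotopic in $\Y^\lambda(M)$ by a homotopy that restricts to $(C_\ell\circ f_0)_{L\leq\ell\leq L'}$ on $\partial D^j$.}\medskip

The claim solves the lifting problem for $C\colon\Z_{10T}\to\Y^\lambda(M)$. Since $\Z_0\to\Z_{10T}$ is a homotopy equivalence, it follows that $C\colon\Z_0\to\Y^\lambda(M)$ is a weak equivalence, hence a homotopy equivalence.

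\subsection{Standardizing along \texorpdfstring{$S$}{S}}
We call a metric $g$ \emph{adapted} if it equals $g|_{TS}+\xi_{m+1}$ on $TM|_S=TS\oplus\RR^{m+1}$. For arbitrary $g$, let $\pi$ be the $g$-orthogonal projection onto the normal bundle of $S$, and define the positive matrix $P$ by $\langle Pv,w\rangle=g(\pi v,\pi w)$ for $v,w\in\RR^{m+1}$. Let $A$ be the automorphism of $TM|_S$ that is the identity on $TS$ and $\pi P^{-1/2}$ on $\RR^{m+1}$. Then $A^*g=g|_{TS}+\xi_{m+1}$.

The maps $A_s=(1-s)\,\mathrm{id}+sA$, $s\in[0,1]$, are invertible, and $\dot A_sA_s^{-1}$ vanishes on $TS$. Consider the time-dependent vector field
\[
(y,v)\mapsto\chi(|v|)\,(\dot A_sA_s^{-1})_y(v)
\]
on $S^k\times\RR^{m+1}$, where $\chi$ is a fixed cut-off function equal to $1$ near $0$. Its flow fixes $S$ pointwise and has derivative $A_s$ along $S$. It depends continuously on $g$, and it is the identity if $g$ is adapted.

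Pulling back by this flow does not change the Yamabe constant. By \eqref{eq:smooth} it does not change $f|_{\partial D^j}$. So we may assume that all $f(x)$ are adapted.

Let $h_x=f(x)|_{TS}$, and set
\[
G_x=\rho^{-2}f(x),\qquad G^0_x=dt^2+e^{2t}h_x+\sigma_m=r^{-2}(h_x+\xi_{m+1}).
\]
The smooth tensor $E_x=f(x)-(h_x+\xi_{m+1})$ vanishes along $S$. The pointwise $C^2(G_x^0)$-norm of $r^{-2}E_x$ is bounded by a constant times $|E_x|+r|\nabla E_x|+r^2|\nabla^2E_x|$, computed with $h_x+\xi_{m+1}$. Therefore, uniformly in $x$,
\begin{equation}\label{eq:decay}
|G_x-G^0_x|_{C^2(G_x^0)}=O(e^{-t}).
\end{equation}

\subsection{The deformation}
Let $\mathcal H=\{(1-s)h_x+s\sigma_k\ |\ x\in D^j,\ s\in[0,1]\}$ and $\delta_1=\min\{\delta_0,\delta(\mathcal H)\}$. Fix a smooth $\eta\colon\RR\to[0,1]$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. Fix a smooth compactly supported $\psi_1\geq 0$ with $|\psi_1'|\leq 1$, $\psi_1(\tau)=\tau$ on $[3,4]$ and $\psi_1=0$ on $[10,\infty)$. Put $\psi_T(t)=T\psi_1(t/T)$.

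For large $T$ and $L'\geq 10T$ we deform $G_x$ in three stages, each parametrized by $s\in[0,1]$.
\begin{enumerate}[(A)]
\item Use the metrics $G_x-s\,\eta(t-T)(G_x-G_x^0)$. Afterwards the metric equals $G_x^0$ on $\{t\geq T+1\}$.
\item On $\{t\geq 2T\}$ replace $h_x$ by $h_x+s\,\eta(t/T-2)(\sigma_k-h_x)$. Afterwards the metric equals $dt^2+e^{2t}\sigma_k+\sigma_m$ on $\{t\geq 3T\}$.
\item On $\{t\geq 3T\}$ use the metrics $dt^2+e^{2\varphi}\sigma_k+\sigma_m$ with
\[
\varphi(t)=(1-s)\,t+s\,(\psi_T+\varphi_{L'})(t).
\]
\end{enumerate}
Moreover, let $F(x)$ be the metric obtained from the result of (B) by using $\varphi=\psi_T$ on $\{t\geq 3T\}$.

Choose $T_1\geq 1/\delta_1$ so large that on $\{t>T_1\}$ the tensors $(1-s\eta(t-T))(G_x-G_x^0)$ have $C^2(G_x^0)$-norm at most $\delta_1$ for all $x$, $s$ and $T$. This is possible by \eqref{eq:decay}, because $t$ has bounded gradient and Hessian for $G_x^0$. In (B) the $t$-derivatives of the path in $\mathcal H$ are $O(1/T)$. In (C) the functions are $\delta_1$-slow for large $T$, by \eqref{eq:scale}, by convexity, and because $\psi_T\varphi_{L'}=0$.

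So for large $T$ all the metrics above, including $F(x)$, are $\delta_1$-necks on $\{t>T_1\}$. They agree with $G_x$ on $\{t\leq T\}$. By Proposition~\ref{prop:glue} they all satisfy $Y>\lambda$ once $T$ is large enough, independently of $L'\geq 10T$.

In particular $F$ is a continuous map $D^j\to\Z_{10T}$. After multiplication by $\rho^2$, the metrics in (A)--(C) extend smoothly over $S$ and depend continuously on $x$ and $s$. They form a homotopy in $\Y^\lambda(M)$ from $f$ to $C_{L'}\circ F$.

\subsection{The deformation on \texorpdfstring{$\partial D^j$}{the boundary}}
Let $x\in\partial D^j$. Then $G_x=f_0(x)[\varphi_L]$ and $h_x=e^{2b}\sigma_k$, where $\varphi_L(t)=t+b$ for $t\geq 2L$. For $T\geq 2L$, stage (A) does nothing. Stage (B) runs through the metrics $f_0(x)[\varphi]$ with
\[
\varphi(t)=\varphi_L(t)+\tfrac12\ln\Big(1+s\,\eta(t/T-2)\,(e^{-2b}-1)\Big).
\]
These functions lie in $\Phi$ for large $T$, and then so do those of stage (C). We now fix $T$. In the same way $F(x)=f_0(x)[\psi]$ for some $\psi\in\Phi$ that vanishes for $t\geq 10T$. None of these functions depends on $x$.

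Attach a collar to $D^j$ and extend $F$ over it by $f_0(x)[(1-s)\psi]$. By \eqref{eq:Phi} this gives a map $F'\colon D^j\to\Z_{10T}$ extending $f_0$. On the collar, $C_{L'}\circ F'$ is given by the functions $(1-s)\psi+\varphi_{L'}\in\Phi$.

Thus $f$ is homotopic to $C_{L'}\circ F'$, and on the boundary the homotopy has the form $\rho^2f_0(x)[\varphi^s]$. Here $\varphi^s$ is a path from $\varphi_L$ to $\varphi_{L'}$ in the convex set
\[
\{\varphi\in\Phi\ |\ \varphi'=1\text{ on }[2L',\infty)\}.
\]
This path is homotopic in that set, with fixed end points, to $(\varphi_\ell)_{L\leq\ell\leq L'}$. By \eqref{eq:Phi} and the homotopy extension property, the claim follows. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Composing the surgery maps of Proposition~\ref{prop:one} gives the homotopy equivalences. They are compatible with the inclusions between levels, because the closing maps are.

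For the last assertion we recall the usual cobordism argument, cp.\ \cite{GL,EF}. Let $V$ be a spin, respectively oriented, cobordism from $M$ to $\widetilde M$. By interior surgeries we make $V$ simply connected and $w_2\colon\pi_2(V)\to\mathbb Z/2$ injective. Then both boundary inclusions are $2$-connected. By duality, $H_i(V,M)$ vanishes unless $3\leq i\leq n-2$, and $H_{n-2}(V,M)\cong H^3(V,\widetilde M)$ is free. As $\dim V\geq 6$, Smale's theorem on minimal handle decompositions \cite{Sm} gives a decomposition with handles of index $3,\dots,n-2$ only. These correspond to surgeries of dimensions $2,\dots,n-3$. \qed

\section{Proofs of Theorems~\ref{thm:pos} and~\ref{thm:neg}}\label{sec:appl}

\subsection{The index difference}\label{sec:ind}
In this section all manifolds and surgeries are spin. We first pass from $Y>0$ to positive scalar curvature.

\begin{lemma}\label{lem:psc}
Let $V$ be a manifold with ends and $(g_x)$ a continuous compact family in $\Y^0(V)$. There is a continuous family of positive functions $v_x$, equal to $1$ outside a fixed compact set, such that $v_x^{4/(n-2)}g_x$ is psc.
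\end{lemma}

\begin{proof}
Since $Y>0$ and the ends are psc, $Q_{g_x}$ is coercive on $H^1$. So the conformal Laplacian $L_x=a\Delta+\scal_{g_x}$ is invertible. Choose a positive function $q$ that equals the scalar curvature on the ends, and put $w_x=L_x^{-1}(q-\scal_{g_x})$. This family is continuous in every Sobolev norm, so it tends to zero at infinity in $C^2$, uniformly in $x$.

We have $L_x(1+w_x)=q>0$. Testing with the compactly supported negative part of $1+w_x$ shows $1+w_x\geq 0$. At a zero of $1+w_x$ the equation would fail, so $1+w_x>0$. Cutting off $w_x$ far out on the ends preserves both $1+w_x>0$ and $L_x(1+w_x)>0$.
\end{proof}

We use three standard properties of the index difference of a based family of psc metrics over $S^j$.
\begin{enumerate}[(a)]
\item It is defined on compact manifolds with boundary, if the metrics equal a fixed product metric near the boundary. It does not change if a fixed psc manifold with product boundary is glued on \cite[Sec.~3]{BERW}.
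\item Let $(g_{x,t})$, $x\in S^j$, $t\in\RR$, be a smooth family of psc metrics on $S^{n-1}$ that are round if $|t|\geq 1$ or if $x$ is the base point. For large $\tau$, the family $\tau^2dt^2+g_{x,t}$ over $S^j$ has the same index difference, up to sign, as the family $(g_{x,t})$ over $S^{j+1}$; see \cite{Eb} and \cite[Sec.~3]{BERW}.
\item Taking the product with a fixed closed scalar-flat manifold $N$ multiplies it by the index $\alpha(N)\in KO_{\dim N}$. This is the product formula for the index.
\end{enumerate}

By Lemma~\ref{lem:psc}, property (a) carries over to manifolds with ends and $Y>0$ that are glued along sufficiently long cylinders. The closing map is such a gluing. Indeed, $\varphi_L$ may be translated to larger $t$ by a homotopy, and the piece glued on is conformal to a neck, so it has $Y>0$ by Lemma~\ref{lem:neck}. Hence, for $\lambda\geq 0$, closing maps and surgery maps preserve the index difference.

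\subsection{It suffices to find families on the cylinder}\label{sec:cyl}
A \emph{cylinder family} is a based map from $S^j$ to the metrics on $\RR\times S^{n-1}$, such that the base point is $dt^2+\sigma_{n-1}$ and all metrics agree with it outside a fixed compact set. Let $0\leq\lambda<\mu_n$, and assume that there is a cylinder family with $Y>\lambda$ and nonzero index difference. We show that the conclusion of Theorem~\ref{thm:pos} holds for this $j$ and $\lambda$.

Apply Proposition~\ref{prop:close} with $k=0$. It gives a metric $G\in\Y^\lambda(M\setminus S)$ such that $C(G)$ lies in the path component of $g_0$. Insert the cylinder family into one end of $G$, after a round cylinder of length $\ell$.

Let $\|u\|_p=1$ and $Q(u)\leq\mu_n$. By \eqref{eq:holder} the $L^2$-norm of $u$ on this round cylinder is bounded independently of $\ell$. Lemma~\ref{lem:loc}, applied with two functions that vary only there, shows that the new metrics have $Y>\lambda$ for large $\ell$. Their base point is $G$. Applying $C$ gives a family in $\Y^\lambda(M)$ with nonzero index difference in the component of $g_0$.

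\subsection{Even dimensions}
Let $n\geq 6$ be even and $0\leq\lambda<\mu_n$. Let $W$ be a closed simply connected spin boundary of dimension $n$ whose tangent bundle is classified by an $\frac n2$-connected map $W\to B\mathrm{Spin}(n)$. For example, take the boundary of an $(n+1)$-dimensional thickening of a finite $\frac n2$-skeleton of $B\mathrm{Spin}(n)$, with the tautological stable tangent bundle. Let $\Gamma$ be the group of diffeomorphisms of $W$ that fix a neighbourhood of a disk $D\subset W$ pointwise, and let $B=B\Gamma$. We need two published results.
\begin{enumerate}[(1)]
\item Replace $W$ by its connected sum with copies of $S^{n/2}\times S^{n/2}$. The Pontryagin--Thom map $B\to\Omega^\infty_0\MT(n)$ induces an isomorphism in homology, for every local coefficient system on the target, in a range of degrees that tends to infinity with the number of copies \cite{GRW1,GRW2}.
\item The family index of the Dirac operator over $B$ is the composition of this map with the map $\hat A\colon\Omega^\infty\MT(n)\to\Omega^{\infty+n}KO$ given by the $KO$-orientation. For $j\geq 0$ the homomorphism $\hat A_*\colon\pi_{j+1}\MT(n)\to KO_{n+j+1}$ is nontrivial whenever its target is nonzero \cite[Secs.~3 and~5]{BERW}.
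\end{enumerate}

\begin{lemma}\label{lem:abelian}
The image of $\pi_0\Gamma$ in the group of homotopy classes of self-equivalences of $\Y^\lambda(W)$ is abelian.
\end{lemma}

\begin{proof}
By Section~\ref{sec:main}, $W$ arises from $S^n$ by surgeries of dimensions $2,\dots,n-3$. We may assume that they all take place inside a disk $D_1\subset S^n$ whose complement becomes $D$. Let $\Psi\colon\Y^\lambda(S^n)\to\Y^\lambda(W)$ be the composition of the surgery maps. For $f\in\Gamma$ put $A_f=\Psi^{-1}f_*\Psi$. It suffices to show that $A_f$ and $A_{f'}$ commute.

Let $\theta$ be a diffeomorphism of $S^n$ that is isotopic to the identity and moves $D_1$ off itself. Then $A_{f'}\simeq\theta_*A_{f'}\theta_*^{-1}$. By Lemma~\ref{lem:nat}(i), the right-hand side is a composition of surgery maps and diffeomorphisms that affect only $\theta(D_1)$ and the pieces replacing it. The same is true for $A_f$ and $D_1$. By Lemma~\ref{lem:nat} the factors of the two compositions can be interchanged one at a time.
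\end{proof}

Fix $j$ with $KO_{n+j+1}\neq 0$, and take so many copies in (1) that the range exceeds $j+3$. Using the group ring of $\pi_1\MT(n)$ as coefficients, we see that $\pi_1B\to\pi_1\MT(n)$ is onto and has perfect kernel. Let $B^+$ be the plus construction with respect to this kernel. Then $B^+\to\Omega_0^\infty\MT(n)$ is an isomorphism on $\pi_i$ for $i\leq j+1$.

Consider the fibration $E=E\Gamma\times_\Gamma\Y^\lambda(W)\to B$. By Lemma~\ref{lem:abelian} its classifying map $B\to B\mathrm{hAut}(\Y^\lambda(W))$ kills every perfect subgroup of $\pi_1B$, so it extends over $B^+$. Thus $E$ is the pullback of a fibration $E^+\to B^+$ with fibre $\Y^\lambda(W)$. The maps $B\to B^+$ and $E\to E^+$ are acyclic.

The Dirac operator is invertible on $\Y^\lambda(W)$. This gives a null-homotopy over $E$ of the family index $B\to\Omega^{\infty+n}KO$. By acyclicity the map and its null-homotopy extend to $B^+$ and $E^+$. We obtain a map from $E^+\to B^+$ to the path fibration over $\Omega^{\infty+n}KO$. By definition of the index difference, the map on fibres is $\inddiff$ up to a translation. Therefore the boundary map at any base point $g\in\Y^\lambda(W)$ satisfies
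\[
\inddiff(\partial z)=\pm\hat A_*(z)\qquad\text{for }z\in\pi_{j+1}B^+\cong\pi_{j+1}\MT(n).
\]
By (2), $\inddiff$ is nontrivial on $\pi_j(\Y^\lambda(W),g)$ for every $g$.

Finally we use the equivalences
\[
\Y^\lambda(W)\simeq\Y^\lambda(S^n)\simeq\Y^\lambda(S^n\setminus S^0),
\]
which preserve the index difference. The last space contains the round cylinder, whose Yamabe constant is $Y(S^n,\sigma_n)\geq\mu_n$. Choosing $g$ in the corresponding component gives the cylinder family required in Section~\ref{sec:cyl}. This proves Theorem~\ref{thm:pos} for even $n$, with $\lambda_n=\mu_n$.

\subsection{Odd dimensions}
Let $n\geq 7$ be odd and $KO_{n+j+1}\neq 0$. The even case gives a family over $S^{j+1}$ of metrics on $S^{n-1}$, based at $\sigma_{n-1}$, with $Y>\mu_{n-1}/2$ and nonzero index difference. We make it psc by Lemma~\ref{lem:psc}. With $q=\scal_{\sigma_{n-1}}$ in the proof of that lemma, the base point is unchanged. After smoothing we obtain a family $(g_{x,t})$ as in (b).

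For large $\tau$, the metrics $\tau^2dt^2+g_{x,t}$ form, after rescaling $t$, a cylinder family with nonzero index difference. By Lemma~\ref{lem:prod} their Yamabe constants are bounded below by a positive number depending only on $n$. Let $\lambda_n$ be the minimum of this number and $\mu_n$. Section~\ref{sec:cyl} completes the proof of Theorem~\ref{thm:pos}. \qed

\subsection{Proof of Theorem~\ref{thm:neg}}
We choose a closed simply connected Ricci-flat spin manifold $(N^d,g_N)$ as follows. If $KO_{n+j+1}\cong\mathbb Z$, let $N$ be a K3 surface. Otherwise let $N$ be an $8$-manifold with holonomy $\mathrm{Spin}(7)$, which has $\hat A$-genus one \cite{Jo}. In both cases $n-d\geq 6$, the group $KO_{n-d+j+1}$ is nonzero, and multiplication by $\alpha(N)$ maps it injectively to $KO_{n+j+1}$.

Theorem~\ref{thm:pos} and Lemma~\ref{lem:psc} give psc metrics $g_x$, $x\in S^j$, on $S^{n-d}$ with $Y>\lambda_{n-d}/2$ and nonzero index difference. On $N\times S^{n-d}$ consider the psc metrics
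\[
G_{x,\tau}=\tau^2g_N+g_x .
\]
By (c) their index difference is nonzero. By Lemma~\ref{lem:prod} there is a $\lambda_n'\in(0,\mu_n)$, depending only on $n$, such that $Y(G_{x,\tau})>\lambda_n'$ for all $x$ and some fixed large $\tau$.

Let $\lambda<0$. We first decrease $\tau$, which is a homotopy through psc metrics. Then we contract the family $(g_x)$ linearly to its base point. During this contraction the scalar curvature is bounded independently of $\tau$, and the volume is $O(\tau^d)$. By \eqref{eq:holder} we have $Y\geq-O(\tau^{2d/n})>\lambda$ for small $\tau$. So the family is null-homotopic in $\Y^\lambda(N\times S^{n-d})$.

The manifold $N\times S^{n-d}$ is a simply connected spin boundary. Theorem~\ref{thm:main} transfers the family to $S^n$, compatibly with all lower levels. By Section~\ref{sec:ind} its index difference remains nonzero. \qed

\appendix
\section{Model spaces and products}

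\begin{lemma}\label{lem:models}
For $0\leq k\leq n-3$ we have $\mu_{n,k}>0$.
\end{lemma}

\begin{proof}
On $\mathbb H_c^{k+1}\times S^m$ the computation leading to \eqref{eq:gap} holds with $\varphi=ct$ and without error terms. It gives $Q(u)\geq\|u\|_2^2$. On the other spaces in \eqref{eq:models} the scalar curvature is at least $2$. All these spaces are complete, with uniformly bounded curvature and injectivity radius at least $\pi$. So $Q$ controls the $H^1$-norm, and the Sobolev embedding $H^1\subset L^p$ holds, with constants depending only on $n$.
\end{proof}

The next lemma is a variant for families of estimates in \cite{AFP,ADH2}.

\begin{lemma}\label{lem:prod}
Let $V$ be closed of dimension at least three, let $(N^d,g_N)$ be closed or the real line, and put $n=d+\dim V$. Let $g_{x,y}$, $x\in S^j$, $y\in N$, be psc metrics on $V$ with $Y\geq\lambda>0$. Assume that they depend smoothly on $y$, continuously on $x$ together with all derivatives, and are independent of $y$ outside a compact set. Then for all large $\tau$ and all $x$
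\[
Y(N\times V,\tau^2g_N+g_{x,y})\geq c(n,\lambda)>0 .
\]
\end{lemma}

\begin{proof}
First let $U$ be any Riemannian manifold of dimension $v\geq 3$ with $\scal\geq 0$ and $Y(U)\geq\lambda$. We claim that
\begin{equation}\label{eq:line}
Y(\RR\times U)\geq(\lambda/5)^{v/(v+1)} .
\end{equation}
In this paragraph put $p=\frac{2(v+1)}{v-1}$, $q=\frac{2v}{v-2}$ and $r=\frac{2v}{v-1}\leq 3$. Let $u\in C_c^\infty(\RR\times U)$ with $\|u\|_p=1$. H\"older's inequality on each slice gives
\[
\int_U|u|^p\leq\|u\|_{L^q(U)}^2\Big(\int_U|u|^r\Big)^{2/v}.
\]
Since $2(r-1)=p$, integration in $t$ gives $\int_U|u|^r\leq r\|\partial_tu\|_2\leq 3Q(u)^{1/2}$ on each slice. The constant $a$ lies in $(4,8]$ in every dimension and $\scal\geq 0$, so
\[
\int_\RR\|u\|_{L^q(U)}^2\,dt\leq\frac2\lambda Q(u).
\]
Together these give $1\leq\frac 2\lambda\,3^{2/v}Q(u)^{1+1/v}$, which implies \eqref{eq:line}.

Applying \eqref{eq:line} $d$ times, we get $Y(\RR^d\times(V,g_{x,y}))\geq 2c$ for some $c=c(n,\lambda)>0$.

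As $\tau\to\infty$, the scalar curvature of $\tau^2g_N+g_{x,y}$ converges uniformly to that of $g_{x,y}$. So it is at least some $\gamma>0$ independent of large $\tau$. Fix $R>0$. For large $\tau$ choose functions $\chi_i$ on $(N,\tau^2g_N)$, supported in balls of radius $R$, with $\sum\chi_i^2=1$ and $\sum|d\chi_i|^2\leq C(d)/R^2$. Over each ball the metric is uniformly close to an open subset of one of the products $\RR^d\times(V,g_{x,y})$. By Section~\ref{sec:near} and Lemma~\ref{lem:loc},
\[
\liminf_{\tau\to\infty}\ \inf_x\, Y(N\times V,\tau^2g_N+g_{x,y})\geq\frac{2c}{1+aC(d)/(\gamma R^2)} .
\]
Letting $R\to\infty$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB02} K.~Akutagawa and B.~Botvinnik, \emph{The relative Yamabe invariant}, Comm. Anal. Geom. \textbf{10} (2002), 935--969.

\bibitem{AB03} K.~Akutagawa and B.~Botvinnik, \emph{Yamabe metrics on cylindrical manifolds}, Geom. Funct. Anal. \textbf{13} (2003), 259--333.

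\bibitem{AFP} K.~Akutagawa, L.~Florit and J.~Petean, \emph{On Yamabe constants of Riemannian products}, Comm. Anal. Geom. \textbf{15} (2007), 947--969.

\bibitem{ADH} B.~Ammann, M.~Dahl and E.~Humbert, \emph{Smooth Yamabe invariant and surgery}, J. Differential Geom. \textbf{94} (2013), 1--58.

\bibitem{ADH2} B.~Ammann, M.~Dahl and E.~Humbert, \emph{The conformal Yamabe constant of product manifolds}, Proc. Amer. Math. Soc. \textbf{141} (2013), 295--307.

\bibitem{AFH} G.~Antonelli, G.~Frenck and B.~Hanke, \emph{Spaces of metrics with positive spectral scalar curvature}, arXiv:2607.28467.

\bibitem{BERW} B.~Botvinnik, J.~Ebert and O.~Randal-Williams, \emph{Infinite loop spaces and positive scalar curvature}, Invent. Math. \textbf{209} (2017), 749--835.

\bibitem{Ch} V.~Chernysh, \emph{On the homotopy type of the space $\mathcal R^+(M)$}, arXiv:math/0405235.

\bibitem{Eb} J.~Ebert, \emph{The two definitions of the index difference}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7469--7507.

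\bibitem{EF} J.~Ebert and G.~Frenck, \emph{The Gromov--Lawson--Chernysh surgery theorem}, Bol. Soc. Mat. Mex. \textbf{27} (2021).

\bibitem{FK} G.~Frenck and D.~Kazaras, \emph{The space of psc metrics with Yamabe positive boundary}, arXiv:2612.13443.

\bibitem{FKo} G.~Frenck and J.-B.~Korda{\ss}, \emph{Spaces of positive intermediate curvature metrics}, Geom. Dedicata \textbf{214} (2021), 767--800.

\bibitem{GRW1} S.~Galatius and O.~Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. I}, J. Amer. Math. Soc. \textbf{31} (2018), 215--264.

\bibitem{GRW2} S.~Galatius and O.~Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. II}, Ann. of Math. \textb{186} (2017), 127--204.

\bibitem{GL} M.~Gromov and H.~B.~Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980), 423--434.

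\bibitem{GP} N.~Gro{\ss}e and N.~Pederzani, \emph{Homotopy equivalence of spaces of metrics with invertible Dirac operator}, arXiv:1910.09167.

\bibitem{Hi} N.~Hitchin, \emph{Harmonic spinors}, Adv. Math. \textbf{14} (1974), 1--55.

\bibitem{Jo} D.~Joyce, \emph{Compact $8$-manifolds with holonomy $\mathrm{Spin}(7)$}, Invent. Math. \textbf{123} (1996), 507--552.

\bibitem{Ko} O.~Kobayashi, \emph{Scalar curvature of a metric with unit volume}, Math. Ann. \textbf{279} (1987), 253--265.

\bibitem{Pa} R.~Palais, \emph{Homotopy theory of infinite dimensional manifolds}, Topology \textbf{5} (1966), 1--16.

\bibitem{Pe} J.~Petean, \emph{The Yamabe invariant of simply connected manifolds}, J. Reine Angew. Math. \textbf{523} (2000), 225--231.

\bibitem{PY} J.~Petean and G.~Yun, \emph{Surgery and the Yamabe invariant}, Geom. Funct. Anal. \textbf{9} (1999), 1189--1199.

\bibitem{Si} B.~Simon, \emph{Semiclassical analysis of low lying eigenvalues. I}, Ann. Inst. H. Poincar\'e Sect. A \textbf{38} (1983), 295--308.

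\bibitem{Sm} S.~Smale, \emph{On the structure of manifolds}, Amer. J. Math. \textbf{84} (1962), 387--399.

\bibitem{Wa} M.~Walsh, \emph{Cobordism invariance of the homotopy type of the space of positive scalar curvature metrics}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2475--2484.

\end{thebibliography}

\end{document}
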